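\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\G}{\mathbb G}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\co}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathscr H}
\newcommand{\PP}{\mathscr P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Eis}{\mathrm{Eis}}
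\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\fr}{{}^{\tau}\!}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Manin-Drinfeld cycles and chains of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shnidman's formula for the intersection of the Manin-Drinfeld and Heegner-Drinfeld cycles on the moduli stack of $\PGL_2$-shtukas with $r$ legs. Through any Hecke correspondence, the two cycles meet in a finite scheme of chains of divisors on a curve. We write down its local rings, and find that their lengths are products of $r$ matrix entries of $\ee+\ff\in\mathfrak{sl}_2$. The formula follows because $\ee+\ff$ is conjugate to $\hh$. The proof uses no \'etale cohomology, and it shows that the Manin-Drinfeld cycle may be truncated in any degree $d\geq 2g-2$.
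\end{abstract}

\maketitle

\section{Introduction}

Fix an \'etale double cover $\nu\colon Y\to X$, where $X$ and $Y$ are smooth, projective and geometrically connected curves over $\kk=\F_q$. Write $K/F$ for the extension of function fields and $g$ for the genus of $X$. Let $A$ be the diagonal torus in $G=\PGL_2$, and let $T=(\mathrm{Res}_{Y/X}\G_m)/\G_m$. Throughout, $\pi$ denotes an everywhere unramified cuspidal automorphic representation of $G$ over $F$, and $r\geq 0$ is even.

\subsection{Summary}
Each of the two tori gives cycles of middle dimension on the stack $\Sht_G^r$ of $G$-shtukas with $r$ legs. For $T$ this is the Heegner-Drinfeld cycle of Yun and Zhang \cite{YZ}. For $A$ these are the Manin-Drinfeld cycles of Shnidman \cite{Sh}, who proved a formula of the shape
\[
\mathscr L^{(r)}(\pi,1/2)\int_{[T]}\phi(t)\,dt\doteq\left\langle[\Sht_A^r]_\pi,[\Sht_T^r]_\pi\right\rangle .
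\]
His proof builds on \cite{HS,YZ}, and compares two relative trace formulas by means of $\ell$-adic sheaves on a Hitchin base. We prove the same formula by computing the local rings of the intersection.

\subsection{Precise statement of results}
Let $\A\supset\mathbb O$ be the adeles and integral adeles of $F$. Put $U=G(\mathbb O)$, and let $\HH=C_c(U\backslash G(\A)/U,\Q)$ be the Hecke algebra. For $H\in\{G,A,T\}$, put $[H]=H(F)\backslash H(\A)$ and give $H(\mathbb O)$ volume $1$. An unramified cusp form $\phi$ has a Petersson norm $\langle\phi,\phi\rangle_\Pet=\int_{[G]}|\phi|^2$ and two periods
\[
\PP_A(\phi,s)=\int_{[A]}\phi(a)|a|^{2s}\,da,\qquad \PP_T(\phi)=\int_{[T]}\phi(t)\,dt.
\]
Here $|\mathrm{diag}(a_1,a_2)|=|a_1/a_2|$, and $\phi$ is restricted to $[T]$ as in \S\ref{ss:forms}.

The Chow group $\Ch_{c,r}(\Sht_G^r)$ of $r$-dimensional cycles with proper support and rational coefficients carries an action $*$ of $\HH$ and an intersection pairing. It contains the class $[\Sht_T^r]$ and, for each $d\geq0$, a truncated class $[\Sht_A^{r,\leq d}]$; see \S\ref{ss:cycles}. Let $\widetilde W_T$ and $\widetilde W_A^d$ be the $\HH$-modules they generate. Following \cite{Sh}, divide each of these modules by the subspace orthogonal to the other, and call the quotients $W_T^d$ and $W_A^d$. The pairing descends to $W_A^d(\R)\times W_T^d(\R)$, where $W_*^d(\R)=W_*^d\otimes\R$.

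\begin{bigtheorem}\label{main}
For every $d\geq0$ and $*\in\{A,T\}$, there is a decomposition
\[
W_*^d(\R)=W^d_{*,\Eis}\oplus\Big(\bigoplus_\pi W^d_{*,\pi}\Big),
\]
in which the Eisenstein ideal kills $W^d_{*,\Eis}$ and $\HH$ acts on $W^d_{*,\pi}$ by its character on $\pi^U$. If $d\geq 2g-2$, then the spaces $W^d_{*,\pi}$ and the components $[\Sht_A^r]_\pi$ and $[\Sht_T^r]_\pi$ of the two classes do not depend on $d$, and
\[
\left\langle[\Sht_A^r]_\pi,[\Sht_T^r]_\pi\right\rangle=\frac{\PP_A^{(r)}(\phi,0)\,\PP_T(\bar\phi)}{(\log q)^r\,\langle\phi,\phi\rangle_\Pet}
\]
for any non-zero $\phi\in\pi^U$.
\end{bigtheorem}

This is the main theorem of \cite{Sh}, with $d\geq 2g-2$ in place of $d\gg0$. For a suitable $\phi$, the period $\PP_A(\phi,s)$ is the normalized $L$-function $\mathscr L(\pi,2s+\frac12)$.

\begin{remark}
The formula does not involve the Eisenstein summands, and we do not study how they vary with $d$.
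\end{remark}

\subsection{Methods}
The proof in \cite{Sh} takes a basis element $f_D$ of $\HH$, indexed by a divisor $D$ of large degree. It turns the corresponding intersection number into a trace on an $\ell$-adic sheaf, by the interchange of Gysin maps and the Lefschetz formula of \cite[\S6 and App.\ A]{YZ}. The sheaf is determined by its restriction to the locus of reduced divisors, where it is decomposed by Schur-Weyl duality. Finiteness theorems for the cohomology of $\Sht_G^r$ then remove the condition on $\deg D$. Later formulas of this kind \cite{Bieker,LW,Wang} are also proved with $\ell$-adic sheaves.

We replace these steps with two pieces of commutative algebra, both valid for every $D$. First, counting equations shows that the Hecke correspondence is Cohen-Macaulay. Since the intersection is finite, the intersection number is its length. Second, each local ring of the intersection is obtained from a graded ring by imposing equations $c=\gamma^q$, with $c$ and $\gamma$ of the same positive weight. Replacing these by $c=0$ does not change the length, which can then be read off.

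Several ideas are borrowed. The description of maps of bundles by an invariant $\xi$ and a divisor $P$ (Lemma \ref{normalform}) is a form of the one in \cite[\S3]{HS} and \cite[\S2]{Sh}, which descends from \cite{Jacquet,YZ}. That a leg moves one point of the divisor, and that this should be viewed as $\ee+\ff\in\mathfrak{sl}_2$, is taken from \cite{Sh}. Our length computation is an elementary instance of the principle that Frobenius is contracting, which underlies \cite{Fujiwara,Varshavsky}. We prove what we need of these ideas from scratch.

Beyond textbook material, we quote from \cite{YZ} only the foundations on which the statement of Theorem \ref{main} rests. They are stated in \S\ref{ss:forms} and \S\ref{ss:geodist}. Although \cite{YZ} is written for odd $q$, these foundations are used for all $q$ in \cite{HS,Sh}, and our arguments make no reference to the characteristic.

\subsection{Outline}
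Section \ref{s:analytic} expresses the periods in terms of a count of divisors on $Y$. Section \ref{s:geometric} expresses the intersection numbers as a weighted count of chains of divisors. Section \ref{s:comparison} compares the two counts.

\subsection{Notation}
Let $\sigma$ be the involution of $Y$ over $X$. For a $\kk$-scheme $S$, a left superscript $\tau$ denotes pullback along $\mathrm{id}\times\mathrm{Fr}_S$ on $X_S$ or $Y_S$. An effective divisor on these curves means a relative effective Cartier divisor, and an $S$-point is identified with its graph. We write $\Pic_X$ for the Picard stack, so $\Pic_X(\kk)$ is a groupoid, with group of isomorphism classes $\Pic(X)$. If $D$ is an effective divisor on $X$, a map $\alpha\colon\E\to\E'$ of rank $2$ bundles on $X_S$ \emph{has determinant $D$} if $\det\alpha$ identifies $\det\E$ with $(\det\E')(-D)$.

\section{Analytic distribution}\label{s:analytic}

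\subsection{Automorphic forms}\label{ss:forms}
The groupoids $\Bun_G(\kk)$, $\Bun_T(\kk)$ and $\Bun_A(\kk)$ classify, respectively, rank $2$ bundles $\E$ on $X$, line bundles $\LL$ on $Y$, and pairs $(\M',\M'')$ of line bundles on $X$, all modulo twisting by $\Pic_X(\kk)$. The integral of an $H(\mathbb O)$-invariant function over $[H]$ is its sum over $\Bun_H(\kk)$ with weights $1/|\Aut|$. Functions on $\Bun_G(\kk)$ are restricted to the tori along $\LL\mapsto\nu_*\LL$ and $(\M',\M'')\mapsto\M'\oplus\M''$. Let $[A]_m\subset[A]$ be the locus where $|a|=q^m$, that is, where $\deg\M'-\deg\M''=m$.

Let $\mathscr A$ be the space of finitely supported $\Q$-valued functions on $\Bun_G(\kk)$. The commutative algebra $\HH$ has a basis $\{f_D\}$, with $D$ running over the effective divisors on $X$ \cite[\S3.1]{YZ}. It acts on $\mathscr A$ by the self-adjoint operators
\[
(f_D*\psi)(\E')=\sum_{\E\subset\E'\text{ of determinant }D}\psi(\E).
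\]
The unramified cusp forms make up a finite sum of lines $\bigoplus_\pi\pi^U\subset\mathscr A\otimes\C$, and $\HH$ acts on $\pi^U$ by a real character $\lambda_\pi$.

The Satake transform gives a homomorphism $a_\Eis\colon\HH\to\Q[\Pic(X)]$, through which $\HH$ acts on constant terms. Its kernel is the Eisenstein ideal \cite[\S4.1]{YZ}. Let $\HH_\Eis$ be its image, and let $\HH_\aut$ be the image of $\HH$ in $\End(\mathscr A)\times\HH_\Eis$. By \cite[Lem.\ 7.16]{YZ}, the maps $a_\Eis$ and $\lambda_\pi$ induce an isomorphism
\begin{equation}\label{Haut}
\HH_\aut\otimes\R\cong(\HH_\Eis\otimes\R)\times\prod_\pi\R.
\end{equation}
Let $e_\pi$ be the idempotent of the factor indexed by $\pi$.

\subsection{Definition of the distribution}
Let $\Theta(\E)$ be the number of isomorphism classes of pairs consisting of a line bundle $\LL$ on $Y$ and an isomorphism $\nu_*\LL\cong\E$. This is the size of the fiber of $\Bun_T(\kk)\to\Bun_G(\kk)$ over $\E$. Hence $\Theta\in\mathscr A$, and $\int_{[G]}\Theta\psi=\int_{[T]}\psi$ for every function $\psi$ on $\Bun_G(\kk)$. For $m\in\Z$ and $f\in\HH$, set
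\[
\J_m(f)=\int_{[A]_m}(f*\Theta)(a)\,da.
\]
By construction $\J_m$ factors through $\HH_\aut$. We extend it $\R$-linearly.

\subsection{Spectral decomposition}

\begin{proposition}\label{spectral}
We have $\J_m(e_\pi)=0$ for $|m|>2g-2$, and for non-zero $\phi\in\pi^U$,
\[
\sum_m\J_m(e_\pi)\,q^{2ms}=\frac{\PP_A(\phi,s)\,\PP_T(\bar\phi)}{\langle\phi,\phi\rangle_\Pet}.
\]
\end{proposition}

\begin{proof}
Since $a_\Eis(e_\pi)=0$, the image of $e_\pi$ on $\mathscr A\otimes\C$ consists of cusp forms, and so equals $\pi^U$. A self-adjoint idempotent is an orthogonal projection. Therefore
\[
e_\pi*\Theta=\frac{\PP_T(\bar\phi)}{\langle\phi,\phi\rangle_\Pet}\,\phi .
\]
If $\deg\M'-\deg\M''>2g-2$, then $\mathrm{Ext}^1(\M'',\M')=0$. Thus $\phi(\M'\oplus\M'')$ is a value of the constant term of $\phi$, and vanishes. The same holds with $\M'$ and $\M''$ exchanged. Both claims now follow by integrating over the sets $[A]_m$.
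\end{proof}

\subsection{Geometric expression}
Fix an effective divisor $D$ on $X$. Let $\N_D(S)$ be the groupoid of tuples $(\LL,\M',\M'',\alpha)$, where $\LL$ is a line bundle on $Y_S$, where $\M'$ and $\M''$ are line bundles on $X_S$, and where
\[
\alpha\colon\nu_*\LL\to\M'\oplus\M''
\]
has determinant $D$. Let $\Xi_D$ be the affine space over $\kk$, possibly empty, with
\[
\Xi_D(S)=\{\xi\in H^0(Y_S,\co(\nu^*D)):\Tr_{Y/X}\xi=1\}.
\]
Such a $\xi$ is non-zero on each geometric fiber of $Y_S\to S$, and these fibers are integral. So $\xi$ cuts out an effective divisor $E_\xi$ of degree $2\deg D$. Put $\delta=\det\nu_*\co_Y$, which has degree $0$ because $\nu$ is \'etale.

\begin{lemma}\label{normalform}
The groupoid $\N_D(S)$ is equivalent to the groupoid of triples $(\M',\xi,P)$, where $\M'$ is a line bundle on $X_S$, $\xi\in\Xi_D(S)$, and $P\leq E_\xi$ is an effective divisor on $Y_S$. The tuple attached to a triple is
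\begin{equation}\label{explicit}
\LL=(\nu^*\M')(-P),\qquad\M''=\M'\otimes\delta(D-\nu_*P),\qquad\alpha=\mathrm{id}_{\M'}\otimes\alpha_\xi,
\end{equation}
where $\alpha_\xi(v)=(\Tr v,\ \xi\wedge v)$.
\end{lemma}

\begin{proof}
After twisting, we may take $\M'=\co$. Put $\E=\nu_*\LL$. There is a unique isomorphism $\M''\cong(\det\E)(D)$ that turns $\det\alpha$ into the natural inclusion. Both the trace form and the wedge product on $\E$ are perfect pairings. Hence
\[
\alpha(v)=(\Tr(av),\ c\wedge v)
\]
for unique sections $a$ of $\LL^{-1}$ and $c$ of $\LL(\nu^*D)$. For arbitrary $a$ and $c$, the determinant of this map is
\[
v\wedge w\longmapsto\Tr(av)\,c\wedge w-\Tr(aw)\,c\wedge v=\Tr(ac)\,v\wedge w .
\]
So the only condition on $(\LL,a,c)$ is that $\xi=ac$ have trace $1$. To give a factorization $\xi=ac$ is to give the effective divisor $P=\mathrm{div}(a)\leq E_\xi$, and then $a$ identifies $\LL$ with $\co(-P)$. Since $\det\nu_*\co(-P)=\delta(-\nu_*P)$, we obtain \eqref{explicit}.
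\end{proof}

Note that \eqref{explicit} gives
\begin{equation}\label{degree}
\deg\M'-\deg\M''=\deg P-\deg D.
\end{equation}

\begin{corollary}\label{Jcount}
$\J_m(f_D)$ is the number of pairs $(\xi,P)$, where $\xi\in\Xi_D(\kk)$ and $P\leq E_\xi$ is an effective divisor on $Y$ of degree $\deg D+m$.
\end{corollary}

\begin{proof}
The value $(f_D*\Theta)(\E')$ counts the pairs $(\LL,\alpha)$ with $\alpha\colon\nu_*\LL\to\E'$ of determinant $D$. So $\J_m(f_D)$ counts the objects of $\N_D(\kk)/\Pic_X(\kk)$ with $\deg\M'-\deg\M''=m$, with weights $1/|\Aut|$. By Lemma \ref{normalform}, this quotient groupoid is the set of pairs $(\xi,P)$. Now use \eqref{degree}.
\end{proof}

\section{Geometric distribution}\label{s:geometric}

Choose signs $\mu_1,\ldots,\mu_r\in\{\pm1\}$ with sum $0$. We omit $r$ and the $\mu_i$ from the notation for stacks of shtukas.

\subsection{Heegner-Drinfeld and Manin-Drinfeld cycles}\label{ss:cycles}
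An $S$-point of $\widetilde\Sht_G$ consists of legs $x_1,\ldots,x_r\in X(S)$ and a chain
\[
\E_0\dashrightarrow\E_1\dashrightarrow\cdots\dashrightarrow\E_r\cong\fr\E_0
\]
of rank $2$ bundles on $X_S$. The $i$-th arrow is an inclusion $\E_{i-1}\subset\E_i$ if $\mu_i=1$, and an inclusion $\E_{i-1}\supset\E_i$ if $\mu_i=-1$. In both cases the quotient is a line bundle on $x_i$.

An $S$-point of $\widetilde\Sht_T$ consists of legs $y_i\in Y(S)$, line bundles $\LL_0,\ldots,\LL_r$ on $Y_S$ with $\LL_i=\LL_{i-1}(\mu_iy_i)$, and an isomorphism $\LL_r\cong\fr\LL_0$. Replacing $Y$ by $Y_0=X\sqcup X$ defines $\widetilde\Sht_A$. Its points are thus chains of pairs $(\M_i',\M_i'')$, and a leg is a point $x_i$ of $X$ together with a choice of which member of the pair is twisted by $\mu_ix_i$.

The quotients of these three stacks by $\Pic_X(\kk)$ are $\Sht_G$, $\Sht_T$ and $\Sht_A$. The condition $|\deg\M_0'-\deg\M_0''|\leq d$ defines an open and closed substack $\Sht_A^{\leq d}\subset\Sht_A$.

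By Lang's theorem, the map
\begin{equation}\label{lang}
\Pic_X\to\Pic_X^0,\qquad\M\mapsto\fr\M\otimes\M^{-1},
\end{equation}
is a $\Pic_X(\kk)$-torsor, and likewise for $Y$. It follows that $\Sht_T\to Y^r$ and $\Sht_A^{\leq d}\to Y_0^r$ are \'etale and proper. So both stacks are smooth and proper of dimension $r$. They map to $\Sht_G$ by $\E_i=\nu_*\LL_i$ and $\E_i=\M_i'\oplus\M_i''$, and the images of their fundamental classes are $[\Sht_T]$ and $[\Sht_A^{\leq d}]$.

\subsection{Definition of the distribution}\label{ss:geodist}
Let $\widetilde\Sht_G(f_D)$ classify two points $\E_\bullet,\E_\bullet'$ of $\widetilde\Sht_G$ with the same legs, together with maps $\alpha_i\colon\E_i\to\E_i'$ of determinant $D$ that commute with the inclusions and satisfy $\alpha_r=\fr\alpha_0$. Its quotient by $\Pic_X(\kk)$ is the Hecke correspondence $\Sht_G(f_D)$. We use the following facts from \cite[\S5.2, \S5.3, \S A.1]{YZ}.
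\begin{enumerate}[$(a)$]
\item $\Sht_G$ is a smooth separated Deligne-Mumford stack of pure dimension $2r$.
\item $\Sht_G(f_D)$ has dimension $2r$, and both of its projections to $\Sht_G$ are representable and proper.
\item Letting $f_D$ act by the fundamental cycle of $\Sht_G(f_D)$ defines an action of $\HH$ on $\Ch_{c,r}(\Sht_G)$.
\end{enumerate}
Replacing $\alpha_i$ by $\alpha_i^{-1}\colon\E_i'\to\E_i(D)$ is an automorphism of $\Sht_G(f_D)$ that exchanges the projections. Hence $\HH$ acts by self-adjoint operators for the intersection pairing. For $d\geq0$ and $f\in\HH$, set
\[
\I^d(f)=\big\langle[\Sht_A^{\leq d}],\ f*[\Sht_T]\big\rangle .
\]

\begin{lemma}\label{CM}
$\Sht_G(f_D)$ is Cohen-Macaulay of pure dimension $2r$.
\end{lemma}

\begin{proof}
Call a stack \emph{$n$-presented} if it is covered by smooth charts, where a chart of relative dimension $\rho$ is cut out by some number $c$ of equations in a smooth scheme of pure dimension $n+\rho+c$. Passing to a stack that is smooth of relative dimension $j$ over it raises $n$ by $j$, and imposing one equation lowers $n$ by $1$. If an $n$-presented stack has dimension at most $n$, its equations form regular sequences, so it is Cohen-Macaulay of pure dimension $n$. By $(b)$, it suffices to show that the \'etale cover $\widetilde\Sht_G(f_D)$ is $2r$-presented.

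Let $\mathcal B$ be the stack of maps $\alpha\colon\E\to\E'$ of rank $2$ bundles that are fiberwise injective of colength $\deg D$. It is a Quot scheme of torsion quotients over the stack of bundles $\E'$. Since $\mathrm{Ext}^1(\E,\E'/\E)=0$, it is smooth, of pure dimension $b=4(g-1)+2\deg D$.

Let $\mathcal C$ be the stack of legs $x_1,\ldots,x_r$ and chains $\alpha_0,\ldots,\alpha_r$ in $\mathcal B$ commuting with modifications of type $\mu_i$ at $x_i$, with no Frobenius condition. To pass from $\alpha_{i-1}$ to $\alpha_i$, we first choose $x_i$ and modifications of $\E_{i-1}$ and $\E_{i-1}'$. These are given by lines $l\subset\E_{i-1}|_{x_i}$ and $l'\subset\E_{i-1}'|_{x_i}$: the preimage of $l$ is $\E_i$ if $\mu_i=-1$, and $\E_i(-x_i)$ if $\mu_i=1$. This choice is smooth of relative dimension $3$. The map $\alpha_i$ then exists if and only if $\alpha_{i-1}(l)\subset l'$, which is locally one equation, and it is unique. So $\mathcal C$ is $(b+2r)$-presented.

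Let $\mathcal F$ be the pullback of the diagonal of $\mathcal B$ along $(\alpha_r,\fr\alpha_0)\colon\mathcal C\to\mathcal B^2$. Choose a smooth chart $B\to\mathcal B$, of relative dimension $\rho$. Then $\mathcal C\times_{\mathcal B^2}B^2$ is $(b+2r+2\rho)$-presented, and the diagonal of $B$ locally imposes $b+\rho$ equations on it. The result is $\mathcal F\times_{\mathcal B}B$, which is smooth of relative dimension $\rho$ over $\mathcal F$. Hence $\mathcal F$ is $2r$-presented.

Finally, the divisor of $\det\alpha_i$ does not depend on $i$. On $\mathcal F$ it is therefore fixed by Frobenius, and so is locally constant. Thus $\widetilde\Sht_G(f_D)$ is open and closed in $\mathcal F$.
\end{proof}

\subsection{Intersections as lengths}
Consider the fiber product
\[
Z_D=(\Sht_T\times\Sht_A)\times_{\Sht_G\times\Sht_G}\Sht_G(f_D),
\]
and let $Z_D^{\leq d}$ be the part lying over $\Sht_A^{\leq d}$.

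For an effective divisor $E$ on $Y$, define a scheme $Z(E)$ of \emph{chains in $E$} as follows. An $S$-point consists of effective divisors $P_0,\ldots,P_r\leq E_S$, locally constant signs $\epsilon_1,\ldots,\epsilon_r$, and points $z_1,\ldots,z_r\in Y(S)$, such that
\begin{equation}\label{chain}
P_i=P_{i-1}+\epsilon_iz_i\quad(1\leq i\leq r),\qquad P_r=\fr P_0 .
\end{equation}
This scheme is closed in a finite union of products of symmetric powers of $Y$, and has finitely many $\bar\kk$-points. So it is finite over $\kk$.

\begin{proposition}\label{intersection}
There is an isomorphism $Z_D\cong\coprod_{\xi\in\Xi_D(\kk)}Z(E_\xi)$. It identifies $Z_D^{\leq d}$ with the locus where $|\deg P_0-\deg D|\leq d$.
\end{proposition}

\begin{proof}
We have $Z_D=\widetilde Z_D/\Pic_X(\kk)$, where an $S$-point of $\widetilde Z_D$ consists of
\begin{itemize}
\item objects $N_i=(\LL_i,\M_i',\M_i'',\alpha_i)$ of $\N_D(S)$, for $0\leq i\leq r$;
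\item legs in $Y\times_XY_0$, with images $y_i\in Y(S)$ and $x_i\in X(S)$;
\item isomorphisms $N_{i-1}\cong N_i$ away from $x_i$, under which $\LL_i=\LL_{i-1}(\mu_iy_i)$, the chosen one of $\M',\M''$ is twisted by $\mu_ix_i$, and the other is unchanged;
\item an isomorphism $N_r\cong\fr N_0$.
\end{itemize}
Apply Lemma \ref{normalform} to each $N_i$. The constructions in its proof are local on $X_S$, and the complement of $x_i$ is schematically dense. So all the $N_i$ have the same $\xi$. Moreover, $P_i$ is the divisor of a section $a_i$ of $\LL_i^{-1}\otimes\nu^*\M_i'$, and $a_i=a_{i-1}$ away from $\nu^*x_i=y_i+\sigma y_i$. Hence $P_i=P_{i-1}+\epsilon_iz_i$, where
\[
(\epsilon_i,z_i)=
\begin{cases}
(\mu_i,\ \sigma y_i)&\text{if $\M'$ is modified},\\
(-\mu_i,\ y_i)&\text{if $\M''$ is modified}.
\end{cases}
\]
This rule is an isomorphism $Y\times_XY_0\cong\{\pm1\}\times Y$.

Conversely, suppose we are given $\M_0'$, $\xi$, and effective divisors $P_i\leq E_\xi$ with $P_i=P_{i-1}+\epsilon_iz_i$. The pairs $(\epsilon_i,z_i)$ determine the legs, hence the bundles $\M_i'$, hence the objects $N_i$. The formulas \eqref{explicit} show that $\LL_i$ and $\M_i''$ change in the required way. The maps $\alpha_i$ are compatible, because the formula for $\alpha_\xi$ does not involve $P$. The two constructions are mutually inverse.

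By Lemma \ref{normalform} again, an isomorphism $N_r\cong\fr N_0$ amounts to the equalities $\xi=\fr\xi$ and $P_r=\fr P_0$, together with an isomorphism
\[
\iota\colon\M_0'\Big(\sum_{\epsilon_i=\mu_i}\mu_ix_i\Big)\cong\fr\M_0'.
\]
The first equality says that $\xi$ is locally constant, with values in $\Xi_D(\kk)$. The second forces $\sum\epsilon_i=0$, so the divisor in the display has degree $\frac12\sum(\mu_i+\epsilon_i)=0$. The map $\widetilde Z_D\to\coprod_\xi Z(E_\xi)$ that forgets $(\M_0',\iota)$ is therefore a pullback of the torsor \eqref{lang}. Taking the quotient by $\Pic_X(\kk)$ proves the first claim, and the second follows from \eqref{degree}.
\end{proof}

\begin{corollary}\label{Ilength}
$\I^d(f_D)$ is the length of the finite scheme $Z_D^{\leq d}\otimes_\kk\bar\kk$.
\end{corollary}

\begin{proof}
Put $\mathcal X=\Sht_T\times\Sht_A^{\leq d}\times\Sht_G(f_D)$, which maps to $(\Sht_G\times\Sht_G)^2$. By the projection formula, $\I^d(f_D)$ is the degree of the refined pullback $\Delta^![\mathcal X]$ along the diagonal $\Delta$ of $\Sht_G\times\Sht_G$. By Lemma \ref{CM}, $\mathcal X$ is Cohen-Macaulay of pure dimension $4r$. \'Etale locally, $\Delta$ is given by $4r$ equations. On $\mathcal X$ they cut out the zero-dimensional scheme $Z_D^{\leq d}$, so they form a regular sequence. The normal cone is then the whole normal bundle, and $\Delta^![\mathcal X]=[Z_D^{\leq d}]$; see \cite[\S6.2 and Prop.\ 7.1]{Fulton}.
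\end{proof}

\subsection{Local rings}
Write $P(y)$ for the multiplicity of a divisor $P$ at $y\in Y(\bar\kk)$.

\begin{proposition}\label{length}
The local ring of $Z(E)\otimes_\kk\bar\kk$ at a point $(P_i,\epsilon_i,z_i)$ has length $\ell_1\cdots\ell_r$, where
\[
\ell_i=
\begin{cases}
P_i(z_i)&\text{if }\epsilon_i=1,\\
(E-P_i)(z_i)&\text{if }\epsilon_i=-1.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $y$ run over the $\bar\kk$-points of $E$, and choose $t\in K$ that is a uniformizer at all of them. By Weierstrass preparation, a deformation of the divisor $jy$ over a finite local $\bar\kk$-algebra is given by a unique monic polynomial $a(t)$ that reduces to $t^j$. Sums of divisors correspond to products of polynomials. Since $t$ is defined over $\kk$, pullback by $\tau$ replaces the polynomial $a$ at $y$ by the polynomial $a^{(q)}$ at $\fr y$, whose coefficients are the $q$-th powers of those of $a$.

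Introduce monic polynomials $a_{i,y}(t)$ and $b_{i,y}(t)$, of degrees $P_i(y)$ and $(E-P_i)(y)$, with indeterminate lower coefficients. They describe deformations of $P_i$ and $E-P_i$. Introduce also variables $t_1,\ldots,t_r$, which describe deformations of the $z_i$. Let $R$ be the $\bar\kk$-algebra with these generators and the following relations, for $1\leq i\leq r$. If $y\neq z_i$, then $a_{i,y}=a_{i-1,y}$ and $b_{i,y}=b_{i-1,y}$. If $y=z_i$, then
\begin{align*}
a_{i,y}&=(t-t_i)\,a_{i-1,y},&b_{i-1,y}&=(t-t_i)\,b_{i,y}&&\text{if }\epsilon_i=1,\\
b_{i,y}&=(t-t_i)\,b_{i-1,y},&a_{i-1,y}&=(t-t_i)\,a_{i,y}&&\text{if }\epsilon_i=-1.
\end{align*}
Give each $t_i$ weight $1$, and give weight $w$ to the coefficient of $t^{j-w}$ in a polynomial of degree $j$. The relations are homogeneous, so $R$ is graded, with generators of positive weight. Let $\widehat R=\prod_wR_w$ be its completion. By \eqref{chain}, the local ring in question is the quotient of $\widehat R$ by the relations
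\begin{equation}\label{frob}
a_{r,\fr y}=a_{0,y}^{(q)},\qquad b_{r,\fr y}=b_{0,y}^{(q)},
\end{equation}
and the relations $a_{i,y}b_{i,y}=t^{E(y)}$.

The latter are redundant. Indeed, $p_y=a_{i,y}b_{i,y}$ is independent of $i$, so \eqref{frob} gives $p_{\fr y}=p_y^{(q)}$. Modulo \eqref{frob}, the lower coefficients of all the $p_y$ thus generate a proper ideal $\mathfrak a$ with $\mathfrak a\subset\mathfrak a^q$. By Nakayama's lemma, $\mathfrak a=0$.

Let $c_1,\ldots,c_n$ be the lower coefficients of all the $a_{r,y}$ and $b_{r,y}$. We can build $R$ from the polynomial ring $\bar\kk[c_1,\ldots,c_n]$ by descending on $i$. The $i$-th relations adjoin a root $t_i$ of the monic polynomial $a_{i,z_i}$ or $b_{i,z_i}$, of degree $\ell_i$, and then determine all the $a_{i-1,y}$ and $b_{i-1,y}$. So the monomials
\begin{equation}\label{basis}
c_1^{k_1}\cdots c_n^{k_n}\,t_1^{j_1}\cdots t_r^{j_r}\qquad(k_1,\ldots,k_n\geq0,\quad 0\leq j_i<\ell_i)
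\end{equation}
form a homogeneous basis of $R$ over $\bar\kk$.

The relations \eqref{frob} read $c_1'=\cdots=c_n'=0$, where $c_j'=c_j-\gamma_j^q$ and $\gamma_j\in R$ is homogeneous of the same weight as $c_j$. Since $q>1$, replacing each $c_j$ by $c_j'$ changes the monomials \eqref{basis} only by terms of higher weight. So every element of $\widehat R$ is uniquely an infinite linear combination of the new monomials. In other words, $\widehat R$ is free of rank $\ell_1\cdots\ell_r$ over the power series ring $\bar\kk[[c_1',\ldots,c_n']]$. Hence $\widehat R/(c_1',\ldots,c_n')$ has length $\ell_1\cdots\ell_r$.
\end{proof}

\section{Comparison of traces}\label{s:comparison}

\subsection{Representations}
Let $\ee,\ff,\hh$ be the standard basis of $\mathfrak{sl}_2$ over $\Q$. We consider finite-dimensional representations $V$ whose weights are even. Write $V[2m]$ for the weight spaces, and $\Pi_d$ for the projection onto $\bigoplus_{|m|\leq d}V[2m]$. We use the convention $0^0=1$.

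\begin{lemma}\label{sl2}
There are rational numbers $\kappa_d(m)$, depending only on $r$, $d$ and $m$, such that
\[
\Tr\big(\Pi_d\,(\ee+\ff)^r\,\Phi;\ V\big)=\sum_m\kappa_d(m)\Tr\big(\Phi;\ V[2m]\big)
\]
for every such $V$ and every $\Phi\in\End_{\mathfrak{sl}_2}(V)$, and such that $\kappa_d(m)=(2m)^r$ for $|m|\leq d$.
\end{lemma}

\begin{proof}
Let $s_j$ be the trace of $\Pi_d(\ee+\ff)^r$ on $\Sym^{2j}\Q^2$. Put $\kappa_d(0)=s_0$, and $\kappa_d(\pm j)=\frac12(s_j-s_{j-1})$ for $j>0$. The identity then holds when $V$ is irreducible and $\Phi$ is a scalar. In general, write $V$ as a sum of irreducibles. Only the diagonal blocks of $\Phi$ contribute to either side, and they are scalars.

If $j\leq d$, then $\Pi_d$ is the identity on $\Sym^{2j}\Q^2$. As $\ee+\ff$ is conjugate to $\hh$ under $\GL_2(\Q)$, we get $s_j=\sum_{|m|\leq j}(2m)^r$. Since $r$ is even, this gives the last claim.
\end{proof}

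Let $E$ be an effective divisor of even degree on $Y$. Take two variables $u_y,v_y$ for each $\bar\kk$-point $y$ of $E$. Let $V_E$ be the $\Q$-span of the monomials
\[
w_P=\prod_yu_y^{P(y)}\,v_y^{(E-P)(y)},
\]
where $P\leq E$ runs over the effective divisors on $Y_{\bar\kk}$. Then $\mathfrak{sl}_2$ acts on $V_E$ by $\ee=\sum_yu_y\,\partial/\partial v_y$ and $\ff=\sum_yv_y\,\partial/\partial u_y$. The vector $w_P$ has weight $2\deg P-\deg E$, and
\begin{equation}\label{matrix}
(\ee+\ff)\,w_P=\sum_y(E-P)(y)\,w_{P+y}+\sum_yP(y)\,w_{P-y}.
\end{equation}
Frobenius permutes the points $y$. So $\Phi(w_P)=w_{\fr P}$ defines an endomorphism of $V_E$ that commutes with $\mathfrak{sl}_2$.

\subsection{The key identity}

\begin{theorem}\label{key}
For all $d\geq0$ and $f\in\HH$, we have $\I^d(f)=\sum_m\kappa_d(m)\,\J_m(f)$, and the sum is finite.
\end{theorem}

\begin{proof}
By linearity we may take $f=f_D$. Put $V=\bigoplus_{\xi\in\Xi_D(\kk)}V_{E_\xi}$, so that $w_P$ has weight $2(\deg P-\deg D)$. The map $\Phi$ permutes the basis, and fixes $w_P$ exactly when $P$ is defined over $\kk$. Thus Corollary \ref{Jcount} says that
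\[
\J_m(f_D)=\Tr\big(\Phi;\ V[2m]\big).
\]

By \eqref{matrix}, the integer $\ell_i$ of Proposition \ref{length} is the coefficient of $w_{P_{i-1}}$ in $(\ee+\ff)w_{P_i}$. Hence the coefficient of $w_{P_0}$ in $(\ee+\ff)^r\Phi w_{P_0}$ is the sum of $\ell_1\cdots\ell_r$ over all chains \eqref{chain} in $Z(E_\xi)(\bar\kk)$ that start at $P_0$. Sum this over all $\xi$, and over all $P_0$ with $|\deg P_0-\deg D|\leq d$. By Propositions \ref{intersection} and \ref{length} and Corollary \ref{Ilength}, the result is
\[
\I^d(f_D)=\Tr\big(\Pi_d\,(\ee+\ff)^r\,\Phi;\ V\big).
\]
Now apply Lemma \ref{sl2}.
\end{proof}

\begin{remark}
For example, let $r=2$ and $E=2y$ with $y\in Y(\kk)$. There are four chains, with degrees $(0,1,0)$, $(1,0,1)$, $(1,2,1)$ and $(2,1,2)$. Each local ring has length $2$, and the total is $8=(-2)^2+0^2+2^2$.
\end{remark}

\subsection{The proof of Theorem \ref{main}}
Since $\HH$ acts by self-adjoint operators,
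\[
\big\langle f_1*[\Sht_A^{\leq d}],\ f_2*[\Sht_T]\big\rangle=\I^d(f_1f_2)\qquad(f_1,f_2\in\HH).
\]
So both $W_A^d$ and $W_T^d$ are identified with the quotient of $\HH$ by the ideal $\{f:\I^d(f\HH)=0\}$. Under these identifications both cycles become $1$, and the pairing becomes $(f_1,f_2)\mapsto\I^d(f_1f_2)$.

Each $\J_m$ factors through $\HH_\aut$, so by Theorem \ref{key} the same is true of $\I^d$. Thus $W_*^d$ is a quotient of $\HH_\aut$, and \eqref{Haut} gives the asserted decomposition of $W_*^d(\R)$. The summand $W^d_{*,\pi}$ is spanned by the image of $e_\pi$, which is the $\pi$-component of the cycle. The pairing of the two $\pi$-components is therefore $\I^d(e_\pi^2)=\I^d(e_\pi)$.

Now let $d\geq2g-2$. By Proposition \ref{spectral} and Lemma \ref{sl2}, we have $\kappa_d(m)=(2m)^r$ whenever $\J_m(e_\pi)\neq0$. Theorem \ref{key} and Proposition \ref{spectral} then give
\begin{align*}
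\I^d(e_\pi)=\sum_m(2m)^r\,\J_m(e_\pi)
&=(\log q)^{-r}\,\frac{d^r}{ds^r}\Big|_{s=0}\sum_m\J_m(e_\pi)\,q^{2ms}\\
&=\frac{\PP_A^{(r)}(\phi,0)\,\PP_T(\bar\phi)}{(\log q)^r\,\langle\phi,\phi\rangle_\Pet},
\end{align*}
which is the desired formula.

Finally, $\I^d(fe_\pi)=\lambda_\pi(f)\,\I^d(e_\pi)$ for all $f\in\HH$. So $W^d_{*,\pi}$ is the line $\R e_\pi$ if the number just computed is non-zero, and is $0$ otherwise. In particular, neither $W^d_{*,\pi}$ nor the $\pi$-component of the cycle depends on $d\geq2g-2$. \qed

\begin{thebibliography}{Wan25}

\bibitem[Bie26]{Bieker}
P.~Bieker, \emph{A higher Gross-Zagier type formula for moduli of shtukas at deeper level}, preprint (2026), arXiv:2607.07531.

\bibitem[Fuj97]{Fujiwara}
K.~Fujiwara, \emph{Rigid geometry, Lefschetz-Verdier trace formula and Deligne's conjecture}, Invent. Math. \textbf{127} (1997), 489--533.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

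\bibitem[HS19]{HS}
B.~Howard and A.~Shnidman, \emph{A Gross-Kohnen-Zagier formula for Heegner-Drinfeld cycles}, Adv. Math. \textbf{351} (2019), 117--194.

\bibitem[Jac86]{Jacquet}
H.~Jacquet, \emph{Sur un r\'esultat de Waldspurger}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 185--229.

\bibitem[LW25]{LW}
S.~Liu and Z.~Wang, \emph{Higher period integrals and derivatives of $L$-functions}, preprint (2025), arXiv:2504.00275.

\bibitem[Shn24]{Sh}
A.~Shnidman, \emph{Manin-Drinfeld cycles and derivatives of $L$-functions}, J. Eur. Math. Soc. \textbf{26} (2024), 3911--3938; arXiv:2004.03365.

\bibitem[Var07]{Varshavsky}
Y.~Varshavsky, \emph{Lefschetz-Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. \textbf{17} (2007), 271--319.

\bibitem[Wan25]{Wang}
Z.~Wang, \emph{Special cycle on shtukas and categorical trace}, preprint (2025), arXiv:2509.05526.

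\bibitem[YZ17]{YZ}
Z.~Yun and W.~Zhang, \emph{Shtukas and the Taylor expansion of $L$-functions}, Ann. of Math. (2) \textbf{186} (2017), 767--911.

\end{thebibliography}

\end{document}
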